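\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{shuffle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\zS}{\zeta_{\widehat{\mathcal S}}}

\title[Depth and $t$-adic symmetric multiple zeta values]{Depths of multiple zeta values and $t$-adic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modulo $\zeta(2)$, every multiple zeta value of depth $d$ is shown to be a rational linear combination of the coefficients of $t,\ldots,t^d$ in $t$-adic symmetric multiple zeta values of depth at most $d$. Cusp forms prevent the coefficients of $t$ alone from sufficing.
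\end{abstract}

\maketitle

\section{Introduction}

An index is a tuple $\bk=(k_1,\ldots,k_r)$ of positive integers. It has weight $|\bk|=k_1+\cdots+k_r$ and depth $\dep\bk=r$. To it one attaches the multiple zeta value (when $k_r\ge2$) and, for each prime $p$, the multiple harmonic sum
\[
\zeta(\bk)=\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^r m_i^{-k_i},\qquad
H_p(\bk)=\sum_{0<m_1<\cdots<m_r<p}\prod_{i=1}^r m_i^{-k_i}.
\]
Kaneko and Zagier \cite{KaZ} introduced symmetric multiple zeta values, taken modulo $\zeta(2)$, as counterparts of $H_p(\bk)\bmod p$. They are the constant terms of the $t$-adic symmetric multiple zeta values $\zS(\bk)$, which correspond to the full expansion of $H_p(\bk)$ in powers of $p$ (see \cite{J2,OSY,R}).

Yasuda \cite{Y} proved that the symmetric values span all multiple zeta values; see \cite{Ki,S} for recent refinements. Consequently the $t$-adic values generate topologically \cite{J2,R}. This route cannot respect depth, because a symmetric value of depth $d$ has depth at most $d-1$ modulo $\zeta(2)$. Kaneko and Zagier expect the loss to be exactly one: multiple zeta values of depth $d$ should be spanned by symmetric values of depth at most $d+1$.

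In this paper we answer the corresponding question for the $t$-adic values, in all weights and depths. There is no loss at all. A multiple zeta value of depth $d$ is a linear combination of the coefficients of $t,\ldots,t^d$ in values $\zS(\bl)$ of depth at most $d$, and it is also a convergent series in these values (Theorem \ref{thm:main}). This has consequences for the lifting of relations and for $p$-adic multiple zeta values (Corollaries \ref{cor:lift} and \ref{cor:padic}). We then show that, motivically, the coefficients of $t$ alone are insufficient in every depth $d\ge2$. In depth 2 and even weight $k$ the defect is exactly the dimension of the space of cusp forms of weight $k-2$ (Theorems \ref{thm:two} and \ref{thm:all}).

The closest earlier work is that of Jarossay \cite{J1,J2}, who relates these coefficients, under the name of adjoint multiple zeta values, to multiple zeta values and to multiple harmonic sums. To our knowledge, the linear statement with no loss of depth is new. We do not prove the expectation of Kaneko and Zagier about the constant terms; Section 5 explains where the method stops.

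\section{Preliminaries}

\subsection{Motivic multiple zeta values}

Let $\A=\bigoplus_{k\ge0}\A_k$ be the quotient of Brown's algebra of motivic multiple zeta values \cite[\S2]{B1} by the ideal generated by $\zeta^{\mathfrak m}(2)$. From now on $\zeta(\bk)$ denotes an element of $\A$. By the period map, every identity in $\A$ holds for the real values modulo $\zeta(2)$. We have $\zeta(2n)=0$ for $n\ge1$.

The regularized double shuffle relations \cite[Theorem 1]{IKZ} hold in $\A$ (see \cite{G}). Thus there are two extensions $\zeta$ and $\zeta_\shuffle$ to arbitrary indices, both vanishing at the index $(1)$, which are multiplicative for the harmonic product and the shuffle product respectively. If $\bl$ does not end in 1, then
\begin{equation}\label{eq:reg}
\zeta_\shuffle(\bl,\{1\}^m)=\sum_{j=0}^m\gamma_j\,\zeta(\bl,\{1\}^{m-j}),
\end{equation}
where
\[
\gamma(u)=\sum_{j\ge0}\gamma_ju^j=\exp\Big(\sum_{n\ge2}\frac{(-1)^n}{n}\zeta(n)u^n\Big).
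\]

To keep track of denominators, put $\Lambda_k=\Z[1/k!]$. Let $D_r\A_k$ be the $\Lambda_k$-module spanned by the $\zeta(\bk)$ with $|\bk|=k$ and $\dep\bk\le r$. Its $\Q$-span is the usual depth filtration. The harmonic product gives $D_r\A_k\cdot D_s\A_l\subset D_{r+s}\A_{k+l}$, so
\[
G=\bigoplus_{k,r\ge0}G_{k,r},\qquad G_{k,r}=D_r\A_k/D_{r-1}\A_k,
\]
is a bigraded ring. Since $\gamma_j\in D_{\lfloor j/2\rfloor}\A_j$, formula \eqref{eq:reg} shows that $\zeta(\bk)$ and $\zeta_\shuffle(\bk)$ have the same class in $G_{|\bk|,\dep\bk}$.

\subsection{Generating series}

Set
\[
Z(y_1,\ldots,y_r)=\sum_{k_1,\ldots,k_r\ge1}\zeta(k_1,\ldots,k_r)\,y_1^{k_1-1}\cdots y_r^{k_r-1},\qquad Z(\varnothing)=1.
\]
For a series $f$ in $r$ variables, write
\[
f^\sharp(u_1,\ldots,u_r)=f(u_1,u_1+u_2,\ldots,u_1+\cdots+u_r).
\]
If $\mathbf a$ and $\mathbf b$ are sequences of variables, $f(\mathbf a\shuffle\mathbf b)$ means the sum of $f$ over all their shuffles. With coefficients taken in $G$, the two products become
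\begin{equation}\label{eq:ds}
Z(\mathbf a)Z(\mathbf b)=Z(\mathbf a\shuffle\mathbf b),\qquad
Z^\sharp(\mathbf a)Z^\sharp(\mathbf b)=Z^\sharp(\mathbf a\shuffle\mathbf b)
\end{equation}
(see \cite[\S8]{IKZ}, where the order of summation is reversed). We also use the antipode identity of the shuffle algebra,
\begin{equation}\label{eq:antipode}
\sum_{i=0}^r(-1)^{r-i}(y_1,\ldots,y_i)\shuffle(y_r,\ldots,y_{i+1})=0\qquad(r\ge1).
\end{equation}

Let $P_{k,r}\subset G_{k,r}$ be the $\Lambda_k$-span of the products of two elements of positive depth.

\begin{lemma}\label{lem:dual}
Let $r\ge1$, and let $M$ be a $\Lambda_k$-module with $P_{k,r}\subset M\subsetneq G_{k,r}$. Then there are a prime $p>k$ and a homomorphism $\varphi:G_{k,r}\to\F_p$ vanishing on $M$ with the following property. The polynomial $f\in\F_p[y_1,\ldots,y_r]$ obtained by applying $\varphi$ to the part of degree $k-r$ of $Z(y_1,\ldots,y_r)$ is nonzero and satisfies
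\begin{equation}\label{eq:lin}
f(\mathbf a\shuffle\mathbf b)=f^\sharp(\mathbf a\shuffle\mathbf b)=0
\end{equation}
for all nonempty $\mathbf a,\mathbf b$ of total length $r$.
\end{lemma}

\begin{proof}
The nonzero finitely generated $\Lambda_k$-module $G_{k,r}/M$ has a simple quotient, which is $\F_p$ for some $p>k$. This defines $\varphi$. The coefficients of $Z$ span $G_{k,r}$, so $f\ne0$. Finally \eqref{eq:lin} follows from \eqref{eq:ds}, because $\varphi$ kills $P_{k,r}$.
\end{proof}

\subsection{The parity theorem}

Over $\Q$ the next statement is the parity theorem of Ihara, Kaneko and Zagier \cite{IKZ} and Tsumura \cite{T}. The usual argument works over $\Lambda_k$, and we include it in Appendix A.

\begin{proposition}\label{prop:parity}
If $k-r$ is odd, then $G_{k,r}=0$. Equivalently, with coefficients in $G$,
\[
Z(-y_1,\ldots,-y_r)=Z(y_1,\ldots,y_r).
\]
\end{proposition}

\subsection{The $t$-adic symmetric values}

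\begin{definition}\label{def:S}
For $\bl=(l_1,\ldots,l_r)$, let
\[
\zS(\bl)=\sum_{j\ge0}\zeta_j(\bl)\,t^j\in\A[[t]]
\]
be the coefficient of $y_1^{l_1-1}\cdots y_r^{l_r-1}$ in
\begin{equation}\label{eq:S}
S(y_1,\ldots,y_r;t)=\sum_{i=0}^r(-1)^{r-i}Z(y_1,\ldots,y_i)\,Z(t-y_r,\ldots,t-y_{i+1}).
\end{equation}
We also put
\[
\xi(\bl)=\sum_{j\ge0}\zeta_j(\bl)\in\widehat\A:=\prod_{k\ge0}\A_k.
\]
\end{definition}

This is the definition of \cite{OSY}, written with generating series. The element $\zeta_0(\bl)$ is the symmetric value of Kaneko and Zagier. Replacing $\zeta$ by $\zeta_\shuffle$ in $Z$ does not change $S$, by \eqref{eq:reg} and the identity $\gamma(u)\gamma(-u)=1$ in $\A[[u]]$.

The following properties are known over $\Q$ (see \cite{KaZ,OSY}).

\begin{proposition}\label{prop:basic}
i) The map $\zS$ is multiplicative for the harmonic product.\\
ii) If $\dep\bl=r\ge1$, then $\zeta_j(\bl)\in D_r\A_{|\bl|+j}$ for all $j$, and $\zeta_0(\bl)\in D_{r-1}\A_{|\bl|}$.
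\end{proposition}

\begin{proof}
i) The harmonic algebra is the quasi-shuffle Hopf algebra \cite{H} of the commutative algebra $x\Q[x]$, an entry $k$ corresponding to the letter $x^k$. Reversal of words preserves its product. So does the letterwise substitution
\[
x^k\longmapsto\Big(\frac{x}{tx-1}\Big)^k=(-1)^k\sum_{n\ge0}\binom{k+n-1}{n}t^nx^{k+n},
\]
which is multiplicative on letters. The signed second factor in \eqref{eq:S} is the generating series of the composite of $\zeta$ with these two maps. Hence $\zS$ is a convolution of two characters with values in a commutative ring, and is itself a character.

ii) The first assertion is clear from \eqref{eq:S}. For the second, take coefficients in $G$. By Proposition \ref{prop:parity},
\[
S(y_1,\ldots,y_r;0)=\sum_{i=0}^r(-1)^{r-i}Z(y_1,\ldots,y_i)Z(y_r,\ldots,y_{i+1}),
\]
and this vanishes by \eqref{eq:ds} and \eqref{eq:antipode}.
\end{proof}

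\subsection{Key lemma}

For a nonempty index $\bl$, denote by $a(\bl)$ the class of $\zeta_1(\bl)$ in $G_{|\bl|+1,\dep\bl}$.

\begin{lemma}\label{lem:key}
For $r\ge1$, the $\Lambda_k$-module $G_{k,r}$ is spanned by the products $a(\bl_1)\cdots a(\bl_n)$ with
\[
\sum_{i=1}^n(|\bl_i|+1)=k,\qquad\sum_{i=1}^n\dep\bl_i=r.
\]
\end{lemma}

\begin{proof}
We may assume $k\ge2$ and $k\ge r$, since otherwise $G_{k,r}=0$. By induction on $r$, it suffices to show that $P_{k,r}$ and the elements $a(\bl)\in G_{k,r}$ span $G_{k,r}$. Suppose that they span a proper submodule, and take $p$, $\varphi$ and $f\neq0$ as in Lemma \ref{lem:dual}.

Apply $\varphi$ to the weight $k$ part of the coefficient of $t$ in \eqref{eq:S}. The result is zero, because $\varphi$ kills each $a(\bl)$. The terms with $0<i<r$ are products, and the term with $i=r$ does not involve $t$. The remaining term $i=0$ therefore gives
\[
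\sum_{i=1}^r\frac{\partial f}{\partial y_i}=0,\qquad\text{that is,}\qquad\frac{\partial f^\sharp}{\partial u_1}=0.
\]
As $\deg f<p$, the polynomial $f^\sharp$ is independent of its first argument. If $r=1$, this contradicts $\deg f=k-1>0$.

Let $r\ge2$, and suppose that $f^\sharp$ is independent of its first $i$ arguments, where $1\le i<r$. Consider the relation
\[
f^\sharp\big((u_1,\ldots,u_i)\shuffle(u_{i+1},\ldots,u_r)\big)=0.
\]
In every term other than $f^\sharp(u_1,\ldots,u_r)$, the variable $u_{i+1}$ occupies one of the first $i$ places. Hence $f^\sharp(u_1,\ldots,u_r)$ is independent of $u_{i+1}$ as well. By induction, $f^\sharp$ is a constant $c$. The relation with $i=1$ now reads $rc=0$. Since $r\le k<p$, we get $f=0$, a contradiction.
\end{proof}

\section{The $t$-adic values and the depth filtration}

\subsection{Statement of results}

By Proposition \ref{prop:basic}, all coefficients of $\zS(\bl)$ have depth at most $\dep\bl$. Our main result is the converse.

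\begin{theorem}\label{thm:main}
Let $k\ge d\ge1$ and $z\in D_d\A_k$; for instance, let $z$ be a multiple zeta value of weight $k$ and depth $d$.\\
i) The element $z$ is a $\Z[1/k!]$-linear combination of the $\zeta_j(\bl)$ with
\[
1\le j\le\dep\bl\le d,\qquad|\bl|+j=k.
\]
ii) There are numbers $c_\bl\in\Z[1/(|\bl|+d)!]$ such that
\begin{equation}\label{eq:series}
z=\sum_{\substack{\dep\bl\le d\\|\bl|\ge k-d}}c_\bl\,\xi(\bl)\qquad\text{in }\widehat\A.
\end{equation}
Equivalently, $t^dz=\sum_\bl c_\bl\,t^{|\bl|-k+d}\,\zS(\bl)$ in $\A[[t]]$.
\end{theorem}

For example, $\zS(6)=6\zeta(7)t+\cdots$ and $\zS(6)^2=2\zS(6,6)+\zS(12)$. Since $\zeta_2(12)$ is a multiple of $\zeta(14)=0$, we obtain
\begin{equation}\label{eq:example}
\zeta(7)^2=\frac1{18}\,\zeta_2(6,6).
\end{equation}
We shall see in Section 4 that the coefficient of $t^2$ cannot be avoided here.

Theorem \ref{thm:main} identifies the two natural depth filtrations on $\widehat\A$: an element is a series with rational coefficients in the $\xi(\bl)$ with $\dep\bl\le d$ if and only if all its homogeneous components have depth at most $d$.

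By Yasuda's theorem, a relation among the $\xi(\bl)$ which holds in low weights can be completed to an exact relation, but indices of larger depth may enter (compare \cite{R}). The next corollary avoids them, at the price of changing the relation in its last $d$ weights.

\begin{corollary}\label{cor:lift}
Let $b_\bl\in\Q$ be given for $\dep\bl\le d$, and suppose that $\sum_\bl b_\bl\xi(\bl)$ has no component of weight less than $N$. Then there are $b'_\bl\in\Q$, with $b'_\bl=b_\bl$ for $|\bl|<N-d$, such that
\[
\sum_{\dep\bl\le d}b'_\bl\,\xi(\bl)=0.
\]
\end{corollary}

For the application to harmonic sums we recall a result of Jarossay \cite{J1}, combined with the integrality theorem of Akagi--Hirose--Yasuda and Chatzistamatiou \cite{C}, in the form used by Rosen \cite{R}. The crystalline Frobenius gives $\Q$-algebra homomorphisms $\mathrm{per}_p:\A\to\Q_p$, whose values on multiple zeta values are, up to normalization, Deligne's $p$-adic multiple zeta values. For every index $\bl$ and every $N$, the congruence
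\begin{equation}\label{eq:Jarossay}
p^{|\bl|}H_p(\bl)\equiv\sum_{|\bl|+j<N}\mathrm{per}_p\big(\zeta_j(\bl)\big)\pmod{p^N}
\end{equation}
holds for all but finitely many $p$.

\begin{corollary}\label{cor:padic}
Let $z$ and $c_\bl$ be as in \eqref{eq:series}. For every $N>k$ and all but finitely many primes $p$,
\[
\mathrm{per}_p(z)\equiv\sum_{\substack{\dep\bl\le d\\k-d\le|\bl|<N}}c_\bl\,p^{|\bl|}H_p(\bl)\pmod{p^N}.
\]
\end{corollary}

Thus a $p$-adic multiple zeta value of depth $d$ has an expansion to all orders in harmonic sums of depth at most $d$, with coefficients independent of $p$.

\subsection{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:key} expresses $z$, modulo lower depth, as a polynomial in coefficients of $t$. We turn each monomial into a single coefficient of a higher power of $t$.

\begin{lemma}\label{lem:product}
Let $\bl_1,\ldots,\bl_n$ be nonempty indices with $\sum_i(|\bl_i|+1)=k$ and $\sum_i\dep\bl_i=d$. Put $X=\xi(\bl_1)\cdots\xi(\bl_n)$, and let $X_w$ be its component of weight $w$. Then $n\le d$, and the following hold.\\
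a) $X$ is an integer linear combination of the $\xi(\bl)$ with $|\bl|=k-n$ and $\dep\bl\le d$.\\
b) $X_w\in D_d\A_w$ for all $w$, and $X_w=0$ for $w<k-n$.\\
c) $X_{k-j}\in D_{d-j}\A_{k-j}$ for $1\le j\le n$.\\
d) $X_k\equiv\zeta_1(\bl_1)\cdots\zeta_1(\bl_n)\pmod{D_{d-1}\A_k}$.
\end{lemma}

\begin{proof}
Each $\bl_i$ has positive depth, so $n\le d$. Statement a) is Proposition \ref{prop:basic} i). For the others, write
\[
X_{k-n+s}=\sum_{j_1+\cdots+j_n=s}\zeta_{j_1}(\bl_1)\cdots\zeta_{j_n}(\bl_n).
\]
By Proposition \ref{prop:basic} ii), a summand in which $e$ of the $j_i$ vanish lies in $D_{d-e}\A_{k-n+s}$. This gives b). If $s=n-j$, then $e\ge j$, which gives c). If $s=n$, then either $e\ge1$ or every $j_i$ equals 1, which gives d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $d$, starting from $D_0\A_k=0$ for $k>0$. By Lemma \ref{lem:key} and Lemma \ref{lem:product} d), there are finitely many products $X^{(\nu)}$ as in Lemma \ref{lem:product} and numbers $b_\nu\in\Lambda_k$ such that
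\begin{equation}\label{eq:step}
z-\sum_\nu b_\nu X^{(\nu)}_k\in D_{d-1}\A_k.
\end{equation}

i) By Lemma \ref{lem:product} a), each $X_k^{(\nu)}$ is an integer combination of elements $\zeta_n(\bl)$ with $1\le n\le d$ and $\dep\bl\le d$. Those with $\dep\bl=d$ have the required form. The others lie in $D_{d-1}\A_k$, as does the left side of \eqref{eq:step}, and the induction hypothesis applies to them.

ii) Let $M(d,m)\subset\widehat\A$ be the set of sums $\sum c_\bl\xi(\bl)$ over indices with $\dep\bl\le d$ and $|\bl|\ge m$, where $c_\bl\in\Lambda_{|\bl|+d}$. It is a $\Lambda_{m+d}$-module, and it contains $M(d',m')$ whenever $d'\le d$ and $m'\ge m$. We must prove $z\in M(d,k-d)$.

By Lemma \ref{lem:product} a), we have $b_\nu X^{(\nu)}\in M(d,k-d)$. Consider the components of $z-\sum_\nu b_\nu X^{(\nu)}$.
\begin{itemize}
\item The component of weight $k$ lies in $D_{d-1}\A_k$. By induction it belongs to $M(d-1,k-d+1)$.
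\item A nonzero component of weight $k-j$ with $j\ge1$ lies in $\Lambda_k\cdot D_{d-j}\A_{k-j}$, by Lemma \ref{lem:product} c). By induction it belongs to $\Lambda_k\cdot M(d-j,k-d)$.
\item The component of weight $w>k$ lies in $D_d\A_w$.
\end{itemize}
The components of the first two kinds are finite in number and belong to $M(d,k-d)$. We have therefore shown, for every $k\ge d$, that
\begin{equation}\label{eq:iterate}
D_d\A_k\subset M(d,k-d)+\prod_{w>k}D_d\A_w.
\end{equation}

Apply \eqref{eq:iterate} to $z$, then to the component of weight $k+1$ of the remainder, and so on. This produces $Y_w\in M(d,w-d)$ for $w\ge k$ such that $z-(Y_k+\cdots+Y_w)$ has no component of weight at most $w$. An index $\bl$ occurs in $Y_w$ only if $w\le|\bl|+d$. Hence the coefficients of the $Y_w$ can be added index by index, and $z=\sum_wY_w$ lies in $M(d,k-d)$.

The version in $\A[[t]]$ is obtained by multiplying the component of weight $w$ of \eqref{eq:series} by $t^{w-k+d}$.
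\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
The component of weight $w\ge N$ of $\sum b_\bl\xi(\b l)$ lies in $\Q\cdot D_d\A_w$. By Theorem \ref{thm:main} ii), it is a series in the $\xi(\bl)$ with $\dep\bl\le d$ and $|\bl|\ge w-d$. Subtract these series for all $w\ge N$. Each $b_\bl$ changes only finitely often, and it does not change if $|\bl|<N-d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:padic}]
Truncate \eqref{eq:series} to weights less than $N$, apply $\mathrm{per}_p$, and use \eqref{eq:Jarossay}. Only finitely many $c_\bl$ are involved, and they are $p$-integral for large $p$.
\end{proof}

\section{The coefficients of $t$ and period polynomials}

\subsection{Statement of results}

In this section we work over $\Q$ and write $\gr_d\A_k=G_{k,d}\otimes\Q$. Let $C_{k,d}\subset\gr_d\A_k$ be the span of the $a(\bl)$ with $|\bl|=k-1$ and $\dep\bl=d$. These spaces generate the algebra $\gr\A$ by Lemma \ref{lem:key}, so one may ask whether they already span it. They do not. Let $S_k$ denote the space of cusp forms of weight $k$ on $\mathrm{SL}_2(\Z)$.

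\begin{theorem}\label{thm:two}
For even $k\ge6$, we have
\[
\dim C_{k,2}=\frac k2-2-\dim S_k-\dim S_{k-2},
\]
and the codimension of $C_{k,2}$ in $\gr_2\A_k$ equals $\dim S_{k-2}$.
\end{theorem}

In particular, the bound $j\le d$ in Theorem \ref{thm:main} i) is optimal for $d=2$. Cusp forms of two adjacent weights also occur in Zagier's analysis of double zeta values of odd weight \cite[\S6]{Z}. The two families of polynomials in our proof are the ones found there.

The obstruction persists in higher depth.

\begin{theorem}\label{thm:all}
Let $d\ge2$, $k\ge3d$ and $k\equiv d\pmod2$. The codimension of $C_{k,d}$ in $\gr_d\A_k$ is at least $\dim S_{k-3d+4}$.
\end{theorem}

\subsection{A formula for the coaction}

We need two consequences of Brown's work \cite{B1,B2}, in the explicit form given by Ma and Tasaka \cite[Propositions 2.4 and 2.6]{MT}.

First, for odd $m\ge3$ the infinitesimal coaction induces a derivation $\partial_m$ of $\gr\A$ which lowers weight by $m$ and depth by 1. With $\sigma(y)=y^{m-1}$, it is given by
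\begin{equation}\label{eq:coaction}
\partial_mZ(y_1,\ldots,y_r)=\sigma(y_1)Z(y_2,\ldots,y_r)+(\delta_mZ)(y_1,\ldots,y_r),
\end{equation}
where
\begin{multline*}
(\delta_mZ)(y_1,\ldots,y_r)=\sum_{i=1}^{r-1}\sigma(y_{i+1}-y_i)\big(Z(y_1,\ldots,\widehat{y_{i+1}},\ldots,y_r)\\
-Z(y_1,\ldots,\widehat{y_i},\ldots,y_r)\big).
\end{multline*}
Second, for even $k$ the linear forms $\partial_n\partial_m$, with $m,n\ge3$ odd and $m+n=k$, span the dual of $\gr_2\A_k$.

We multiply families of series in $0,1,2,\ldots$ variables by
\[
(AB)(y_1,\ldots,y_r)=\sum_{i=0}^rA(y_1,\ldots,y_i)B(y_{i+1},\ldots,y_r),
\]
and regard $\sigma$ as a family concentrated in one variable. Let $\Omega$ be the coefficient of $t$ in $S$, taken in $\gr\A$. It is the generating series of the $a(\bl)$.

\begin{proposition}\label{prop:Omega}
With $\sigma'$ denoting the derivative of $\sigma$, we have
\[
\partial_m\Omega=\delta_m\Omega+\sigma\Omega-\Omega\sigma+\sigma'.
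\]
\end{proposition}

\begin{proof}
Let a subscript $t$ denote the substitution $y_i\mapsto y_i-t$ for all $i$. By \eqref{eq:ds} and \eqref{eq:antipode},
\[
Z^{-1}(y_1,\ldots,y_r)=(-1)^rZ(y_r,\ldots,y_1).
\]
Proposition \ref{prop:parity} then turns \eqref{eq:S} into $S=ZZ_t^{-1}$.

The operator $\delta_m$ replaces one variable by two adjacent ones, so it is a derivation of the above product. It also commutes with the substitution. Hence $\nabla=\partial_m-\delta_m$ is a derivation, and \eqref{eq:coaction} gives $\nabla Z=\sigma Z$ and $\nabla Z_t=\sigma_tZ_t$. It follows that
\[
\nabla S=\sigma S-S\sigma_t.
\]
Now compare the coefficients of $t$, using $S=1+t\Omega+\cdots$ and $\sigma_t=\sigma-t\sigma'+\cdots$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

For even $k\ge4$, let $W_k^\pm$ be the space of homogeneous $P\in\Q[x,y]$ of degree $k-2$ such that $P(-x,y)=\pm P(x,y)$, $P(y,x)=\mp P(x,y)$ and
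\begin{equation}\label{eq:three}
P(a,b)+P(b,c)+P(c,a)=0\qquad(a+b+c=0).
\end{equation}
These are the spaces of even and odd period polynomials. By the Eichler--Shimura theorem (see \cite[\S1.1]{KoZ}),
\[
\dim W_k^+=\dim S_k+1,\qquad\dim W_k^-=\dim S_k.
\]
Since $x^{k-2}-y^{k-2}\in W_k^+$, the subspace $W_k^{+,0}$ defined by $P(0,y)=0$ has dimension $\dim S_k$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $V$ be the space of polynomials
\[
F(x,y)=\sum_{\substack{m+n=k\\m,n\ge3\ \mathrm{odd}}}c_{m,n}x^{m-1}y^{n-1}.
\]
It has dimension $k/2-2$. The map $F\mapsto\lambda_F=\sum c_{m,n}\partial_n\partial_m$ sends $V$ onto the dual of $\gr_2\A_k$. Therefore $\dim\gr_2\A_k$ and $\dim C_{k,2}$ are the ranks of the maps $F\mapsto\lambda_F(Z(x,y))$ and $F\mapsto\lambda_F(\Omega(x,y))$ respectively.

By \eqref{eq:coaction},
\[
\lambda_F(Z(x,y))=F(x,y)+F(y-x,x)-F(y-x,y).
\]
The sum of the last two terms is antisymmetric in $x$ and $y$. So the expression vanishes if and only if $F$ is antisymmetric and satisfies \eqref{eq:three}. The kernel is thus $W_k^{+,0}$, and we recover the known formula
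\begin{equation}\label{eq:dimtwo}
\dim\gr_2\A_k=\frac k2-2-\dim S_k.
\end{equation}

Next put $E=\partial F/\partial y$. The map $F\mapsto E$ identifies $V$ with the space of homogeneous polynomials of degree $k-3$ which are even in $x$, odd in $y$, and satisfy $E(0,y)=0$. Applying Proposition \ref{prop:Omega} twice gives
\begin{equation}\label{eq:E}
\lambda_F(\Omega(x,y))=E(x,y)-E(y,x)+E(y-x,x)-E(y-x,y).
\end{equation}

Leave aside the condition $E(0,y)=0$ for the moment, and set
\[
\omega(x,y)=E(x,y)\,dy-E(y,x)\,dx.
\]
As $E$ varies, $\omega$ runs through all one-forms with homogeneous coefficients of degree $k-3$ such that
\begin{equation}\label{eq:sym}
\omega(y,x)=-\omega(x,y),\qquad\omega(-x,y)=\omega(x,y).
\end{equation}
On the plane $a+b+c=0$, the form $\omega(a,b)+\omega(b,c)+\omega(c,a)$ equals
\begin{multline*}
\big(E(c,a)-E(b,a)\big)\,da+\big(E(a,b)-E(c,b)\big)\,db\\
+\big(E(b,c)-E(a,c)\big)\,dc.
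\end{multline*}
It vanishes exactly when the three coefficients are equal. By cyclic symmetry, it is enough that the first and the third be identically equal. With $(a,b,c)=(x,y-x,-y)$, this is the vanishing of \eqref{eq:E}. Hence \eqref{eq:E} vanishes if and only if $\omega$ satisfies the three-term relation \eqref{eq:three}.

By Euler's identity there is a unique decomposition
\[
\omega=dP+Q\cdot(x\,dy-y\,dx)
\]
with $P$ and $Q$ homogeneous of degrees $k-2$ and $k-4$. A linear substitution multiplies $x\,dy-y\,dx$ by its determinant. By uniqueness, $\omega$ satisfies \eqref{eq:three} and \eqref{eq:sym} if and only if $P\in W_k^+$ and $Q\in W_{k-2}^-$.

Finally $E=\partial P/\partial y+xQ$, so the condition $E(0,y)=0$ is equivalent to $P(0,y)=0$. The kernel of \eqref{eq:E} on $V$ is therefore isomorphic to $W_k^{+,0}\oplus W_{k-2}^-$. This gives $\dim C_{k,2}$, and \eqref{eq:dimtwo} gives the codimension.
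\end{proof}

The first nonzero codimension occurs for $k=14$. Take $P=0$ and
\[
Q=4x^9y-25x^7y^3+42x^5y^5-25x^3y^7+4xy^9\in W_{12}^-.
\]
Then $\partial F/\partial y=xQ$ gives
\[
F=2x^{10}y^2-\frac{25}4x^8y^4+7x^6y^6-\frac{25}8x^4y^8+\frac25x^2y^{10}.
\]
The form $\lambda_F$ kills $C_{14,2}$, whereas $\lambda_F(\zeta(7)^2)=14$. Since $D_1\A_{14}=0$, the motivic element \eqref{eq:example} is not a linear combination of the $\zeta_0(\bl)$ and $\zeta_1(\bl)$ with $\dep\bl\le2$.

\subsection{Proof of Theorem \ref{thm:all}}

\begin{proof}
Let $d\ge3$. The map $\partial_3:\gr_d\A_k\to\gr_{d-1}\A_{k-3}$ is surjective. Indeed $\partial_3\zeta(3)=1$, so an element $v$ is the image of the finite sum
\[
\sum_{i\ge0}\frac{(-1)^i}{(i+1)!}\,\zeta(3)^{i+1}\,\partial_3^iv.
\]
By Proposition \ref{prop:Omega}, $\partial_3$ maps $C_{k,d}$ into $C_{k-3,d-1}$. Hence $\partial_3^{d-2}$ induces a surjection
\[
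\gr_d\A_k/C_{k,d}\longrightarrow\gr_2\A_{k-3d+6}/C_{k-3d+6,2}.
\]
The assertion follows from Theorem \ref{thm:two}, which also covers $d=2$.
\end{proof}

\section{Further remarks}

The proof of Theorem \ref{thm:main} uses only the regularized double shuffle relations and $\zeta(2n)=0$. It therefore applies equally to formal multiple zeta values modulo $\zeta(2)$, the setting of \cite{BR}. It does not use Yasuda's theorem.

Let $J(d)$ be the least integer such that the $\zeta_j(\bl)$ with $j\le J(d)$ and $\dep\bl\le d$ span the depth $d$ part of the filtration on $\A$ in every weight. Theorems \ref{thm:main} and \ref{thm:all} give $2\le J(d)\le d$ for $d\ge2$. We have not determined $J(d)$ for any $d\ge3$.

The method does not reach the expectation of Kaneko and Zagier. In Lemma \ref{lem:product}, a product of $n$ generators costs $n$ powers of $t$ and no depth. If one uses constant terms instead, each factor costs at least one unit of depth, so the harmonic product gives at best depth $d+n$ rather than $d+1$. Removing this excess would require further relations among products of symmetric values.

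\appendix

\section{Proof of Proposition \ref{prop:parity}}

We follow the standard argument from the dihedral symmetries (see \cite{B2,IKZ}), by induction on $r$. The case $r=0$ is trivial, and the case $r=1$ is $\zeta(2n)=0$.

Let $r\ge2$ and let $k-r$ be odd. In a product lying in $G_{k,r}$, one factor has weight and depth of different parity, so $P_{k,r}=0$ by induction. Suppose that $G_{k,r}\neq0$. Lemma \ref{lem:dual} gives a nonzero homogeneous polynomial $f$ of odd degree over $\F_p$, with $p$ odd, satisfying \eqref{eq:lin}. Put
\[
g(y_0,\ldots,y_r)=f(y_1-y_0,\ldots,y_r-y_0)=f^\sharp(y_1-y_0,\ldots,y_r-y_{r-1}).
\]
By \eqref{eq:antipode} and \eqref{eq:lin}, reversing the arguments multiplies both $f$ and $f^\sharp$ by $(-1)^{r-1}$. Since the degree is odd, this means
\begin{align*}
g(y_0,y_1,\ldots,y_r)&=(-1)^{r-1}g(y_0,y_r,\ldots,y_1),\\
g(y_0,y_1,\ldots,y_r)&=(-1)^{r}g(y_r,\ldots,y_1,y_0).
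\end{align*}
Combining the two identities gives
\begin{equation}\label{eq:cyc}
g(y_0,\ldots,y_r)=-g(y_r,y_0,\ldots,y_{r-1}).
\end{equation}

For $0\le i\le r-1$, let $A_i=g(y_0,\ldots,y_i,z,y_{i+1},\ldots,y_{r-1})$. Shuffling $z$ into $(y_1,\ldots,y_{r-1})$, with first argument $y_0$, gives
\[
A_0+\cdots+A_{r-2}+A_{r-1}=0.
\]
Shuffling $z$ into $(y_0,\ldots,y_{r-2})$, with first argument $y_{r-1}$, and applying \eqref{eq:cyc} gives
\[
-(A_0+\cdots+A_{r-2})+A_{r-1}=0.
\]
Thus $2A_{r-1}=0$, and so $f=0$. This contradiction proves the proposition. \qed

\begin{thebibliography}{OSY}

\bibitem[BR]{BR} H.~Bachmann, Risan, \emph{Formal finite multiple zeta values}, arXiv:2608.15480.

\bibitem[B1]{B1} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.

\bibitem[B2]{B2} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.

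\bibitem[C]{C} A.~Chatzistamatiou, \emph{On integrality of $p$-adic iterated integrals}, J. Algebra \textbf{474} (2017), 240--270.

\bibitem[G]{G} A.~B.~Goncharov, \emph{Periods and mixed motives}, arXiv:math/0202154.

\bibitem[H]{H} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko, D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[J1]{J1} D.~Jarossay, \emph{Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.

\bibitem[J2]{J2} D.~Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, arXiv:1412.5099.

\bibitem[KaZ]{KaZ} M.~Kaneko, D.~Zagier, \emph{Finite multiple zeta values}, to appear in the proceedings of the 17th MSJ-SI conference.

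\bibitem[Ki]{Ki} K.~Kina, \emph{An explicit expression for MZVs in terms of symmetric MZVs}, arXiv:2607.05795.

\bibitem[KoZ]{KoZ} W.~Kohnen, D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[MT]{MT} D.~Ma, K.~Tasaka, \emph{Relationships between multiple zeta values of depths 2 and 3 and period polynomials}, arXiv preprint, 2017.

\bibitem[OSY]{OSY} M.~Ono, S.~Seki, S.~Yamamoto, \emph{Truncated $t$-adic symmetric multiple zeta values and double shuffle relations}, Res. Number Theory \textbf{7} (2021), Paper No.~15.

\bibitem[R]{R} J.~Rosen, \emph{The completed finite period map and Galois theory of supercongruences}, Int. Math. Res. Not. (2019), 7379--7405.

\bibitem[S]{S} S.~Seki, \emph{On Zhao's conjectural basis for finite multiple zeta values}, arXiv:2611.18536.

\bibitem[T]{T} H.~Tsumura, \emph{Combinatorial relations for Euler--Zagier sums}, Acta Arith. \textbf{111} (2004), 27--42.

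\bibitem[Y]{Y} S.~Yasuda, \emph{Finite real multiple zeta values generate the whole space $Z$}, Int. J. Number Theory \textbf{12} (2016), 787--812.

\bibitem[Z]{Z} D.~Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. (2) \textbf{175} (2012), 977--1000.

\end{thebibliography}

\end{document}
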